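\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the Aleksandrov--Chern--Levine--Nirenberg
theorem on hypercomplex manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\6{\partial}
\def\eps{\varepsilon}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Alesker and Verbitsky showed that on a hypercomplex manifold the
product $\6\6_Jh_1\wedge\dots\wedge\6\6_Jh_k$ extends continuously to
those quaternionic plurisubharmonic functions which are locally
uniform limits of $C^2$ ones. We give a short elementary proof of
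this theorem. By a separate argument we also prove their conjecture
that every continuous quaternionic plurisubharmonic function is
locally such a limit.
\end{abstract}

\tableofcontents

\section{Introduction.}
This article gives a short proof of the main theorem of Alesker and
Verbitsky \cite{AV}, on the existence and continuity of mixed
Monge--Amp\`ere measures on hypercomplex manifolds. Afterwards we
show that the approximation hypothesis in their theorem is always
satisfied.

The real and complex prototypes of the theorem are due to
A.D.~Aleksandrov \cite{Al} and to Chern, Levine and Nirenberg
\cite{CLN}. Alesker treated the flat space $\HH^n$ in \cite{A1},
\cite{A2}, and quaternionic manifolds in \cite{A3}. The method of
Bedford and Taylor \cite{BT} was carried over to $\HH^n$ by Wan and
Wang \cite{WW}, and to locally flat HKT-manifolds by Gentili, Trusiani
and Vezzoni \cite{GTV}.

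We now give precise statements.

\begin{definition}
A {\itshape hypercomplex structure} on a manifold $X^{4n}$ consists of
three integrable complex structures $I,J,K$ with $IJ=-JI=K$. They act
on tangent vectors on the right.
\end{definition}

Let $\Lambda^{p,q}$ be the bundle of $(p,q)$-forms for $I$. The rule
$(J\omega)(Y_1,Y_2,\dots)=\omega(Y_1J,Y_2J,\dots)$ maps
$\Lambda^{p,q}$ to $\Lambda^{q,p}$. Put
$$\6_J:=J^{-1}\bar\6J\colon\Lambda^{p,q}\to\Lambda^{p+1,q},
\qquad D:=\6\6_J.$$
A $(2k,0)$-form $\omega$ is {\itshape real} if
$\overline{J\omega}=\omega$. Real forms constitute a subbundle
$\Lambda^{2k,0}_\RR$. For $\omega\in\Lambda^{2,0}_\RR$ we write
$\omega\geq0$ (resp.\ $\omega>0$) if $\omega(Y,YJ)\geq0$ (resp.\ $>0$)
for all real vectors $Y\neq0$. Non-negativity of generalized sections
of $\Lambda^{2k,0}_\RR$ is recalled in Definition \ref{gen}.

\begin{definition}[\cite{AV}]
A continuous function $h\colon X\to\RR$ is {\itshape quaternionic
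plurisubharmonic} (psh) if the generalized section $Dh$ is
non-negative. The set of such functions is denoted by $P'(X)$. The
subset $P''(X)$ consists of those $h$ which, in some neighborhood of
each point, are $C^0$-limits of psh functions of class $C^2$.
\end{definition}

Here $C^0$-convergence means uniform convergence on compact sets.
Our main task is to prove the following.

\begin{theorem}[\cite{AV}, Theorem 1.10]\label{main}
Let $X^{4n}$ be a hypercomplex manifold and $0<k\leq n$. There is
exactly one way to attach to every open $U\subset X$ and
$h_1,\dots,h_k\in P''(U)$ a non-negative generalized section
$Dh_1\wedge\dots\wedge Dh_k$ of $\Lambda^{2k,0}_\RR$ over $U$,
compatibly with restriction to open subsets, so that:

(1) for functions of class $C^2$ it is the usual wedge product;

(2) if $h_i^N\in P''(U)$ and $h_i^N\to h_i$ in $C^0$ for
$i=1,\dots,k$, then $h_i\in P''(U)$ and
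$$Dh_1^N\wedge\dots\wedge Dh_k^N\to Dh_1\wedge\dots\wedge Dh_k$$
weakly as measures.
\end{theorem}

\begin{remark}
(1) Compatibility with restriction is implicit in \cite{AV}, since
$P''$ is defined by local approximations. Non-negativity refers to
the strongly positive cone, the smaller of the two cones of \cite{AV}.

(2) The assertion $h_i\in P''(U)$ needs an argument, because the
neighborhoods on which $h_i^N$ can be approximated might shrink as
$N\to\infty$. This point is not discussed in \cite{AV},
Proposition 7.8(2). Lemma \ref{glue} below settles it.
\end{remark}

The idea of the proof is that the integral of
$Du_1\wedge\dots\wedge Du_k$ against a test form is a Lipschitz
function, for the sup-norm, on bounded sets of $C^2$ psh functions.
It therefore extends to the closure, and on small open sets the
closure contains all functions from $P''(X)$. Existence, uniqueness
and continuity are obtained in this one step.

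The proof in \cite{AV} extracts weakly convergent subsequences and
identifies their limits by two further inductions and the
Banach--Steinhaus theorem. It imports the properties of positive forms
from \cite{A2} through the representation theory of $GL_n(\HH)$. The
approach of \cite{WW}, \cite{GTV} develops a calculus of closed
positive currents and regularizes by convolution in flat charts, where
the difficulty with $P''$ does not arise. Our proof needs none of
these tools. The only result of hypercomplex geometry that we quote
is the anticommutation of $\6$ and $\6_J$.

The ingredients have classical models. Lemma \ref{est} is a form of
the Chern--Levine--Nirenberg inequality, and applying it to
differences is familiar in complex analysis (cf.\ \cite{CLN},
\cite{BT}). Lemma \ref{glue} is a statement of Richberg type
(\cite{R}, \cite{HLP2}). Its gluing formula is Demailly's \cite{D},
and a gluing of the same kind is used in \cite{GTV}. We replace the
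usual computation of the Hessian of the glued function by the
concavity of the logarithm.

Our second result was conjectured in \cite{AV}, and we know of no
earlier proof. It is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{conj}
One has $P'(X)=P''(X)$ on every hypercomplex manifold. Hence Theorem
\ref{main} holds for all continuous psh functions.
\end{theorem}

The analogous approximation theorem on almost complex manifolds was
obtained by Harvey, Lawson and Pli\'s \cite{HLP1} by solving Dirichlet
problems. Here the approximation is given by an explicit formula.

Section \ref{linalg} contains the linear algebra, and Section
\ref{operators} the formal properties of $D$. Theorem \ref{main} is
proved in Section \ref{products}, and Theorem \ref{conj} in Section
\ref{approx}.

\section{Linear algebra of positive forms.}\label{linalg}
Let $V$ be a right $\HH$-module of dimension $n$, with a Euclidean
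norm invariant under $I,J,K$. The space $\Lambda^{1,0}$ of $I$-linear
functionals on $V$ and its exterior powers $\Lambda^{p,0}$ inherit
Hermitian products $\langle\cdot,\cdot\rangle$, linear in the first
argument. For $\alpha\in\Lambda^{1,0}$ put
$$\alpha'(Y):=-\overline{\alpha(YJ)}.$$
The map $\alpha\mapsto\alpha'$ is an anti-linear isometry of
$\Lambda^{1,0}$ with $\alpha''=-\alpha$. Hence
$\langle\alpha',\beta'\rangle=\langle\beta,\alpha\rangle$, and taking
$\beta=\alpha'$ gives $\alpha'\perp\alpha$. The form
$\alpha\wedge\alpha'$ is real, and
\begin{equation}\label{square}
(\alpha\wedge\alpha')(Y,YJ)=|\alpha(Y)|^2+|\alpha(YJ)|^2.
\end{equation}

\begin{definition}
An element of $\Lambda^{2k,0}$, $0\leq k\leq n$, is {\itshape strongly
positive} if it is a linear combination, with non-negative
coefficients, of products
$\alpha_1\wedge\alpha_1'\wedge\dots\wedge\alpha_k\wedge\alpha_k'$.
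\end{definition}

The $\HH$-linear maps $V\to\HH$ are exactly the maps
$\alpha+j\alpha'$. So these products are the pull-backs of the
standard $(2k,0)$-form under $\HH$-linear maps $V\to\HH^k$, and the
definition agrees with that of \cite{AV} (see also \cite{V2}).

For an orthonormal basis $e_1,\dots,e_{2n}$ of $\Lambda^{1,0}$ put
$\Omega:=\frac12\sum_a e_a\wedge e_a'$. Since $\alpha\mapsto\alpha'$
is anti-linear, a unitary change of basis does not affect $\Omega$.

\begin{lemma}\label{alg}
(1) A product of non-negative real $(2,0)$-forms is strongly positive.

(2) If $\eta\in\Lambda^{2k,0}$ is strongly positive, then
$|\eta|\leq\langle\eta,\Omega^k\rangle$.
\end{lemma}
{\bf Proof.} (1) It suffices to treat one form $\omega\geq0$. As
$\omega$ is real, $\omega(Y,ZJ)$ is a Hermitian form on $(V,I)$. It is
non-negative, so it equals $\sum_j\alpha_j(Y)\overline{\alpha_j(Z)}$
for some $\alpha_j\in\Lambda^{1,0}$. Replacing $Z$ by $-ZJ$ gives
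$\omega(Y,Z)=\sum_j\alpha_j(Y)\alpha_j'(Z)$. By skew-symmetry,
$\omega=\frac12\sum_j\alpha_j\wedge\alpha_j'$.

(2) By the triangle inequality we may assume that
$\eta=\alpha_1\wedge\alpha_1'\wedge\dots\wedge\alpha_k\wedge\alpha_k'
\neq0$. This product does not change if we add to $\alpha_j$ a linear
combination of the $\alpha_i,\alpha_i'$ with $i<j$. Thus the
Gram--Schmidt process gives an orthonormal basis
$e_1,e_1',\dots,e_n,e_n'$ with
$\eta=|\eta|\,e_1\wedge e_1'\wedge\dots\wedge e_k\wedge e_k'$. In this
basis $\Omega=\sum_{i=1}^ne_i\wedge e_i'$, so
$\langle\eta,\Omega^k\rangle=k!\,|\eta|$. \qed

\section{The operator $\6\6_J$.}\label{operators}
The operators $\6$ and $\6_J$ are odd derivations of square zero,
because $J$ is an automorphism of the algebra of forms. For a real
function $f$ one has $\6_Jf=(\6f)'$.

\begin{claim}[\cite{V1}]\label{anti}
On a hypercomplex manifold, $\6\6_Jf=-\6_J\6f$ for every function $f$.
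\end{claim}

Consequently $Df$ is closed under both $\6$ and $\6_J$ when $f$ is
smooth.

\begin{lemma}\label{min}
Let $f$ be a real function of class $C^2$. Then $Df$ is real. At a
point of local minimum of $f$ one has $Df\geq0$, and $Df>0$ if the
minimum is non-degenerate.
\end{lemma}
{\bf Proof.} Since $J^2=(-1)^p$ on $p$-forms,
$\overline{JDf}=J\bar\6J^{-1}\6f=-\6_J\6f=Df$. In real local
coordinates the chain rule gives
\begin{equation}\label{chain}
Df=\sum_{i,j}f_{x_ix_j}\,\6x_i\wedge(\6x_j)'+\sum_jf_{x_j}\,Dx_j.
\end{equation}
At a minimum the second sum vanishes. It remains to choose coordinates
which diagonalize the Hessian and to apply (\ref{square}). \qed

\begin{definition}\label{gen}
Let $k$ be given. A {\itshape test form} is a smooth compactly
supported $(2n-2k,2n)$-form. A {\itshape generalized section} $T$ of
$\Lambda^{2k,0}$ is a continuous linear functional on test forms. A
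real $T$ is {\itshape non-negative} if $T(\phi)\geq0$ for every test
form $\phi$ such that, at each point, $\eta\wedge\phi\geq0$ for all
strongly positive $\eta$.
\end{definition}

A continuous form $\eta$ defines the functional
$\phi\mapsto\int\eta\wedge\phi$, with $X$ oriented by $I$.
Non-negativity is a local property and passes to weak limits. For
$k=1$ it implies that the distribution $T(Y,YJ)$ is non-negative for
every smooth vector field $Y$. Together with Lemma \ref{alg}(1), this
shows that a $C^2$ function $u$ is psh exactly when $Du\geq0$ at every
point.

\begin{lemma}\label{parts}
Let $f,u_2,\dots,u_k$ be of class $C^2$, let
$\eta=Du_2\wedge\dots\wedge Du_k$, and let $\phi$ be a test form. Then
$$\int Df\wedge\eta\wedge\phi=-\int f\,\eta\wedge\6_J\6\phi.$$
\end{lemma}
{\bf Proof.} Both sides are continuous in the $C^2$-topology, so we
may assume that the functions are smooth. Then $\6\eta=\6_J\eta=0$,
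and
$$Df\wedge\eta\wedge\phi+f\,\eta\wedge\6_J\6\phi
=\6(\6_Jf\wedge\eta\wedge\phi)+\6_J(f\,\eta\wedge\6\phi).$$
For a $(2n-1,2n)$-form $\beta$ one has $\6\beta=d\beta$ and
$\6_J\beta=d(J\beta)$, since $J$ acts trivially in the top degree. The
Stokes formula finishes the proof. \qed

\section{Products of plurisubharmonic functions.}\label{products}
Fix a Riemannian metric on $X$ invariant under $I,J,K$; one is
obtained by averaging any metric. Let $dV$ be its volume form and
$\Omega$ the form of Section \ref{linalg}. For a $(2n-2k,2n)$-form
$\sigma$ let $|\sigma|$ be the pointwise norm of the functional
$\eta\mapsto\eta\wedge\sigma/dV$ on $\Lambda^{2k,0}$.

For a smooth compactly supported function $\chi\geq0$, define the test
form $\gamma_\chi$ by
$\eta\wedge\gamma_\chi=\chi\langle\eta,\Omega^k\rangle\,dV$ for all
$\eta\in\Lambda^{2k,0}$. The value of $k$ will be clear from the
context. By Lemma \ref{alg}, if $\eta$ is a product of continuous
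non-negative $(2,0)$-forms and $\sigma$ is continuous, then
\begin{equation}\label{dom}
\Big|\int\eta\wedge\sigma\Big|\leq\int\eta\wedge\gamma_\chi
\qquad\text{whenever }|\sigma|\leq\chi.
\end{equation}

Call an open set $B\subset X$ {\itshape small} if $\bar B$ is compact
and there is a smooth function $\rho$ near $\bar B$ with $D\rho>0$.
Every point has a small neighborhood: apply Lemma \ref{min} to
$\rho=\sum x_i^2$ in coordinates centered at the point. Let
$\|\cdot\|$ be the sup-norm on $B$. Denote by $Q(B)$ the set of
bounded psh functions of class $C^2$ on $B$, and by $\bar Q(B)$ its
closure in this norm.

The proof of Theorem \ref{main} rests on two lemmas, in which $B$ is
a small set.

\begin{lemma}\label{est}
For every test form $\phi$ on $B$ there is a constant $C_\phi$ such
that
$$\Big|\int Df\wedge Du_2\wedge\dots\wedge Du_k\wedge\phi\Big|
\leq C_\phi\,\|f\|\,\|u_2\|\cdots\|u_k\|$$
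for all $u_2,\dots,u_k\in Q(B)$ and all bounded $f\in C^2(B)$, psh or
not.
\end{lemma}
{\bf Proof.} Choose $\chi\in C_0^\infty(B)$ with
$\chi\geq|\6_J\6\phi|$. By Lemma \ref{parts} and (\ref{dom}), the left
hand side is at most
$$\|f\|\int Du_2\wedge\dots\wedge Du_k\wedge\gamma_\chi.$$
For $k=1$ this integral is a constant. For $k>1$ apply the case $k-1$
to the test form $\gamma_\chi$. \qed

\begin{lemma}\label{glue}
If $h\in P''(X)$, then $h|_B\in\bar Q(B)$.
\end{lemma}
{\bf Proof.} Cover $\bar B$ by finitely many open sets $U_j$ on each
of which $h$ is a uniform limit of $C^2$ psh functions. Fix real
$\psi_j\in C_0^\infty(U_j)$ with $\sum\psi_j^2=1$ on $\bar B$. Given
$\delta>0$, choose $C^2$ psh functions $v_j$ on $U_j$ with
$|v_j-h/\delta|\leq1$, and put
$$W:=\sum_j\psi_j^2e^{v_j}.$$
Then $|\log W-h/\delta|\leq1$ on $B$, and so $e^{v_j}\leq e^2W$ on
$B\cap U_j$.

Fix $x\in B$, and let $j$ run over the indices with $\psi_j(x)\neq0$.
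The numbers $p_j:=(\psi_j^2e^{v_j}/W)(x)$ are positive and sum to $1$.
By concavity of the logarithm,
$$\log W\geq\sum_jp_j\,(v_j+\log\psi_j^2-\log p_j)$$
near $x$, with equality at $x$. Apply Lemma \ref{min} to the
difference of the two sides. Since $Dv_j\geq0$, we get at the point
$x$
$$D\log W\geq\sum_jp_jD\log\psi_j^2
=2\sum_j\frac{e^{v_j}}{W}\,(\psi_jD\psi_j-\6\psi_j\wedge\6_J\psi_j)
\geq-C\,D\rho.$$
The constant $C$ depends only on $\rho$ and the $\psi_j$, and not on
$x$ or $\delta$. Hence $\delta(\log W+C\rho)$ belongs to $Q(B)$. It
tends to $h$ uniformly on $B$ as $\delta\to0$. \qed

\medskip
{\bf Proof} of Theorem \ref{main}. An open subset of $X$ is itself
hypercomplex, so it is enough to describe the construction for $U=X$.
By Lemma \ref{glue}, a function $h$ belongs to $P''(X)$ if and only if
$h|_B\in\bar Q(B)$ for all small $B$. Therefore $P''(X)$ is closed
under $C^0$-limits.

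Let $B$ be small and let $\phi$ be a test form on $B$. The expression
$$F_\phi(u_1,\dots,u_k):=\int Du_1\wedge\dots\wedge Du_k\wedge\phi$$
is multilinear and symmetric. Changing one argument at a time and
applying Lemma \ref{est} with $f=u_i-v_i$, we obtain
$$|F_\phi(u_1,\dots,u_k)-F_\phi(v_1,\dots,v_k)|
\leq C_\phi M^{k-1}\sum_i\|u_i-v_i\|$$
for $u_i,v_i\in Q(B)$ of norm at most $M$. Thus $F_\phi$ extends
uniquely to a continuous function on $\bar Q(B)^k$. For
$h_1,\dots,h_k\in P''(X)$ set
$$T(\phi):=F_\phi(h_1|_B,\dots,h_k|_B).$$

By Lemma \ref{alg}(1), $T$ is a limit of strongly positive forms, so
it is linear, real and non-negative. If $0\leq\chi\in C_0^\infty(B)$
equals $1$ on the support of $\phi$, then (\ref{dom}) gives in the
limit
\begin{equation}\label{mass}
|T(\phi)|\leq T(\gamma_\chi)\,\sup|\phi|.
\end{equation}
Hence $T$ is a measure on $B$. A sequence approximating $h_i$ on $B$
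does so on every open subset of $B$. Therefore these measures agree
on overlaps and define a product $Dh_1\wedge\dots\wedge Dh_k$ on $X$,
compatible with restriction. Property (1) holds by construction.

Let $h_i^N\to h_i$ as in (2), and let $T^N$ be the corresponding
products. By continuity of $F_\phi$ we have $T^N(\phi)\to T(\phi)$ for
every test form on $B$. In particular the numbers $T^N(\gamma_\chi)$
are bounded. By (\ref{mass}) and uniform approximation, the
convergence extends to continuous $\phi$ with compact support in $B$.
A partition of unity gives (2).

Finally, on a small set each $h_i$ is a uniform limit of $C^2$ psh
functions, so (1) and (2) determine the product there. This proves
uniqueness. \qed

\section{Smooth approximation of continuous\\ plurisubharmonic
functions.}\label{approx}
In this section we prove Theorem \ref{conj}. The idea is to replace
the sum $W$ in Lemma \ref{glue} by an integral.

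We work in a chart, identified with an open subset of $\RR^m$, $m=4n$.
Let $B$ be a small ball and $\tilde B$ a slightly larger concentric
ball with closure in the chart. For a constant unit vector field $Y$
put $(Y_1,Y_2,Y_3,Y_4):=(Y,YI,YJ,YK)$ and
$$Lf:=4\,(Df)(Y,YJ).$$
This real operator annihilates constants. By (\ref{square}) and
(\ref{chain}) its principal symbol is $\xi\mapsto\sum_a\xi(Y_a)^2$.
Hence
$$L=\sum_{a}Y_a^2+Y_0$$
for a smooth real vector field $Y_0$; sums over $a$ run from $1$ to
$4$. If $h$ is psh, then $Lh\geq0$ as a distribution. Below, constants
$C$ are independent of $Y$, since $Y_0,\dots,Y_4$ depend smoothly on
$Y$ in the unit sphere.

Fix a smooth real function $\kappa$ supported in the unit ball, with
$\int\kappa^2=1$. For small $r>0$ and $x\in\tilde B$ put
$$\psi_r(x,y):=r^{-m/2}\kappa\Big(\frac{x-y}{r}\Big),\qquad
R_rf(x):=\int\psi_r(x,y)^2f(y)\,dy.$$
For a vector field $Z$, let $Z_x$ and $Z_y$ denote its action in the
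two variables, and put
$\hat Z:=Z_x+Z_y+\frac12(\operatorname{div}Z)(y)$. Let $\psi,\theta$
be smooth kernels supported in $|x-y|\leq r$, and let $f(y)$ be a
function or a distribution. Integration by parts gives
\begin{equation}\label{leib}
Z\int\psi\theta f\,dy
=\int(\theta\,\hat Z\psi+\psi\,\hat Z\theta)f\,dy
+\int\psi\theta\,Zf\,dy.
\end{equation}
In the variables $y$ and $z=(x-y)/r$ one has
$$Z_x+Z_y=Z(y)\cdot\nabla_y+\frac{Z(y+rz)-Z(y)}{r}\cdot\nabla_z.$$
For $|z|\leq1$ these coefficients and their first derivatives are
bounded uniformly in $r$. Therefore
\begin{equation}\label{kernel}
|\psi_r|+|\hat Z\psi_r|+|\hat Z^2\psi_r|\leq Cr^{-m/2}
\qquad\text{for }Z=Y_0,\dots,Y_4.
\end{equation}

The function $R_rh$ need not be psh. The next lemma describes the
error, by the commutator argument of Friedrichs \cite{F}.

\begin{lemma}\label{fried}
Let $h\in P'(X)$. Then $L(R_rh)\geq f_0+\sum_aY_af_a$ on $\tilde B$,
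where $f_0,\dots,f_4$ are smooth functions which tend to $0$ uniformly
as $r\to0$.
\end{lemma}
{\bf Proof.} Put $S_i:=[Y_i,R_r]$ for $i=0,\dots,4$. By (\ref{leib})
and (\ref{kernel}), $S_i$ and $[Y_i,S_i]$ are integral operators whose
kernels are smooth, bounded by $Cr^{-m}$, and supported in
$|x-y|\leq r$. They annihilate constants, since $R_r1=1$. By uniform
continuity of $h$, the functions $S_ih$ and $[Y_i,S_i]h$ therefore
tend to $0$ uniformly. Now
$$L(R_rh)=R_r(Lh)+\Big(S_0h-\sum_a[Y_a,S_a]h\Big)+\sum_aY_a(2S_ah),$$
and $R_r(Lh)\geq0$. \qed

\medskip
{\bf Proof} of Theorem \ref{conj}. Let $h\in P'(X)$ and $\delta>0$.
Choose $\eps>0$ so that $x\in B$ and $|x-y|\leq\eps$ imply
$y\in\tilde B$ and $|h(x)-h(y)|\leq\delta$. Put
$$W:=R_\eps(e^{h/\delta}).$$
This function is smooth, and $|\log W-h/\delta|\leq1$ on $B$. It
suffices to prove that
\begin{equation}\label{goal}
L\log W\geq-C\quad\text{on }B,
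\end{equation}
with $C$ independent of $\delta$, $\eps$ and $Y$. Indeed, for a fixed
large $C'$ the functions $\delta(\log W+C'\rho)$ are then psh on $B$,
and they tend to $h$ uniformly as $\delta\to0$.

Fix $x\in B$ and consider the constants $\xi_a:=(Y_a\log W)(x)$. The
linear operator $A:=L-2\sum_a\xi_aY_a+\sum_a\xi_a^2$ satisfies
$$AW=W\cdot L\log W\quad\text{at }x.$$
Put $\psi:=\psi_\eps$, $v:=R_r(h/\delta)$ and $W_r:=R_\eps(e^v)$. As
$r\to0$ we have $v\to h/\delta$ uniformly on $\tilde B$, and hence
$AW_r(x)\to AW(x)$. Applying (\ref{leib}) twice gives
\begin{align*}
ZW_r&=\int e^v\big(\psi^2Zv+2\psi\hat Z\psi\big)\,dy,\\
Z^2W_r&=\int e^v\big(\psi^2Z^2v+(\psi Zv+2\hat Z\psi)^2
+2\psi\hat Z^2\psi-2(\hat Z\psi)^2\big)\,dy.
\end{align*}
Consequently
\begin{equation}\label{ident}
AW_r(x)=\int e^v\Big(\psi^2Lv+\sum_aG_a^2+E\Big)\,dy,
\end{equation}
where
\begin{align*}
G_a&:=\psi\,(Y_av-\xi_a)+2\hat Y_a\psi,\\
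E&:=2\psi\hat Y_0\psi
+2\sum_a\big(\psi\hat Y_a^2\psi-(\hat Y_a\psi)^2\big).
\end{align*}

By Lemma \ref{fried} applied to $h/\delta$, we have
$Lv\geq f_0+\sum_aY_af_a$. Integration by parts in $y$ gives
$$\int e^v\psi^2\,Y_af_a\,dy=-\int e^vf_a\psi\,(G_a+b_a)\,dy,
\qquad b_a:=\xi_a\psi-2(Y_a)_x\psi.$$
Since $G_a^2-f_a\psi G_a\geq-\frac14f_a^2\psi^2$, it follows from
(\ref{ident}) that
$$AW_r(x)\geq\int e^v\Big(E+f_0\psi^2
-\sum_a\big(f_a\psi b_a+\tfrac14f_a^2\psi^2\big)\Big)\,dy.$$
The functions $\psi$, $b_a$, $E$ do not depend on $r$. Letting $r\to0$
we get $AW(x)\geq\int e^{h/\delta}E\,dy$. By (\ref{kernel}),
$|E|\leq C\eps^{-m}$. Moreover $E$ is supported in $|x-y|\leq\eps$,
where $e^{h(y)/\delta}\leq e^2W(x)$. Thus $AW(x)\geq-CW(x)$, which is
(\ref{goal}). \qed

\end{document}
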